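\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of Benoist's theorem on proper actions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benoist determined the reductive homogeneous spaces $G/H$ on which some non
virtually abelian discrete subgroup of $G$ acts properly, and showed that a
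Zariski-dense free subgroup then does. We give a short proof, valid over any
local field. It uses neither proximal dynamics nor the structure of linear
torsion groups. In positive characteristic it improves the original conclusion
from ``virtually nilpotent'' to ``virtually abelian''.
\end{abstract}

\section{Introduction}

We first describe the theorem and its proof for real Lie groups. From
Section~\ref{s:prelim} on, the base field is an arbitrary local field.

\subsection{Proper actions of free groups}\label{s:statement}

Consider a real Lie group $G$ which is connected, linear and semisimple, and a
closed connected subgroup $H$ which is reductive in $G$. Choose Cartan
subspaces $A_H\subset A$ of $H$ and $G$, regarded as subgroups, and a closed
Weyl chamber $A^+\subset A$. Write $W$ for the Weyl group and $B^+$ for the set
of elements of $A^+$ that are conjugate to their inverse. Precise conventions
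are in \ref{s:cartan} and~\ref{s:H}.

\begin{theorem*}[Benoist \cite{Be}]
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Some discrete subgroup of $G$ which is not virtually abelian acts
properly on $G/H$.
\item[(ii)] None of the groups $wA_H$, $w\in W$, contains $B^+$.
\item[(iii)] Some discrete, nonabelian free, Zariski-dense subgroup of $G$ acts
properly on $G/H$.
\end{enumerate}
\end{theorem*}

Our aim is a short proof. The only results we quote are four general facts on
reductive groups, labelled (F1) to (F4) in Section~\ref{s:prelim}.

\subsection{Earlier work}

The theorem refines Kobayashi's description of the Calabi--Markus phenomenon
\cite{Ko1}. The only proof of the whole statement that we know of is the
original one, and we keep its general plan. Other arguments exist for parts of
it. Kassel \cite{Ka} studied the case where $H$ has corank one, and obtained a
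simpler proof of the obstruction for $\SL(2n+1)/\SL(2n)$. Over $\R$, free groups
with controlled Cartan projection also come from the local-to-global principle
for Morse quasigeodesics of Kapovich, Leeb and Porti (\cite{KLP}~4.12).

The applications to compact quotients need a separate result on nilpotent groups
(\cite{Be}~\S4), whose proof was shortened, for proper actions, by Oh and Witte
(\cite{OW}, Appendix~A). We do not return to them.

We now go through the three steps of the argument. Below, $\mu$ is the Cartan
projection, with values in the Lie algebra $\fa$ of $A$. As in \cite{Be}, we
compute it up to a bounded error from norms in finitely many representations.

\subsection{Conjugates and their inverses
{\normalsize\itshape (see Section~\ref{s:conj})}}

\begin{proposition*}
A subgroup $\Gamma$ of $G$ which is not virtually abelian has an infinite subset
on which $\mu(g)-\mu(g^{-1})$ is bounded.
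\end{proposition*}

The idea of looking among the conjugates of a generic element $f$ is Benoist's
(\cite{Be}~3.2, 3.3). He conjugates by the powers of one element and finds the
growth rate from a Jordan form. This leaves the case where $\Gamma$ is a torsion
group modulo its center, which he settles with theorems of Schur, Burnside and
Tits and with the finite generation of discrete nilpotent groups.

We conjugate instead by any sequence whose terms are distinct modulo the center,
and we take a normalized limit of the conjugation operators. Such limits are a
familiar tool (see for instance \cite{GM}). No growth rate has to be found, and
no torsion case arises.

\subsection{Properness criterion
{\normalsize\itshape (see Section~\ref{s:proper})}}

A discrete group acts properly on $G/H$ exactly when its Cartan projection moves
away from the union of the subspaces $\log(wA_H)$. This criterion is due to
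Benoist (\cite{Be}~5.2) and Kobayashi \cite{Ko2}. We include Benoist's proof,
which is already short. Together with the first step, it gives
(i)$\Rightarrow$(ii).

\subsection{Construction of free groups
{\normalsize\itshape (see Section~\ref{s:free})}}

\begin{proposition*}
Fix $a\in B^+$ and $d\geq2$. For large $n$, there is a nonempty open set of
$d$-tuples in $G$ all of whose reduced words $g$ satisfy
$\mu(g)=nl\log a+O(l)$. Here $l$ is the length of the word, and the implied
constant does not depend on $n$.
\end{proposition*}

As in \cite{Ti2} and \cite{Be}, we start from high powers of generic conjugates
of an element of $A$. In \cite{Be}~\S\S6--7, words are estimated through the
dynamics of $\varepsilon$-proximal maps on projective spaces and through the
Jordan projection. We replace this by Lemma~\ref{l:product}, whose proof is that
a certain sequence of norms is convex. The lemma is in the spirit of the
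avalanche principle of Goldstein and Schlag \cite{GS}, in that it only looks at
pairs of consecutive factors. It involves no rank-one condition, so $a$ need not
be regular and the highest weights need not have multiplicity one.

Freeness, discreteness and properness all follow from this one estimate. Since
the generators range over an open set, Zariski density follows from Baire's
theorem.

\subsection{Other local fields}

The general statement is Theorem~\ref{t:main}. It contains Theorem~7.5 of
\cite{Be}, which in positive characteristic asserts only that, when (ii) fails,
the discrete groups acting properly are virtually nilpotent.

\section{Preliminaries}\label{s:prelim}

\subsection{Local fields and algebraic groups}

Let $k$ be a local field with absolute value $|\cdot|$. Put $k^o=(0,\infty)$ if
$k$ is Archimedean, and $k^o=\pi^{\mathbb Z}$ for a uniformizer $\pi$ otherwise.
The absolute value is injective on $k^o$. Vector spaces over $k$ are
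finite-dimensional and carry the sup norm of a basis; endomorphisms carry the
operator norm.

Let $\bG$ be a connected semisimple $k$-group. We treat two cases together. In
the \emph{algebraic case}, $G=\bG(k)$. In the \emph{Lie case}, which is that of
\ref{s:statement}, $k=\R$ and $G$ is the identity component of $\bG(\R)$.

\begin{itemize}
\item[(F1)] A proper Zariski-closed subset of $\bG$ meets $G$ in a closed set
with empty interior (\cite{Ma}~I.2.5).
\item[(F2)] The union of the maximal tori of $\bG$ contains a dense Zariski-open
set (\cite{Bo}~11.10, 13.17).
\end{itemize}

\subsection{Cartan decomposition}\label{s:cartan}

Fix a maximal $k$-split torus $\bA$ of $\bG$, of dimension $r$, with character
group $X^*$. Put
\[
A=\{a\in\bA(k)\mid \chi(a)\in k^o\text{ for all }\chi\in X^*\},
\qquad \fa=\operatorname{Hom}(X^*,\R).
\]
The group $A$ is cocompact in $\bA(k)$. For $k=\R$ it is a Cartan subspace. The
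formula $\langle\chi,\log a\rangle=\log|\chi(a)|$ defines an isomorphism $\log$
from $A$ onto $\fa$ or onto a lattice of $\fa$. It commutes with the Weyl group
$W$, whose elements act on $A$ as conjugations by elements of $G$.

Choose positive roots, and let $A^+$ be the semigroup of those $a\in A$ on which
they all have absolute value at least $1$. It meets every $W$-orbit in $A$. Let
$\sigma\in G$ represent the longest element of $W$. The opposition involution
$\iota(a)=\sigma a^{-1}\sigma^{-1}$ is an automorphism of $A$ preserving $A^+$.
Its fixed points in $A^+$ form the semigroup $B^+$.

\begin{itemize}
\item[(F3)] If $\bG'$ is a reductive $k$-group and $\bA'$ is a maximal $k$-split
torus of $\bG'$, then $\bG'(k)=C\,\bA'(k)\,C$ for some compact set $C$.
\end{itemize}
This is a weak form of the Cartan decomposition (\cite{He}~IX.1.1,
\cite{BT}~4.4.3; recall that $\bA'(k)$ is cocompact in its centralizer). In both
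cases, we can therefore fix a compact set $C\subset G$ with
\begin{equation}\label{e:cartan}
G=CA^+C.
\end{equation}

\subsection{The subgroup $H$}\label{s:H}

In the algebraic case, $H$ is the group of $k$-points of a reductive $k$-subgroup
having a maximal $k$-split torus $\bA_H\subset\bA$, and $A_H=A\cap\bA_H(k)$. As
$B^+\subset A$, the group $wA_H$ contains $B^+$ if and only if $w\bA_H(k)$ does.
In the Lie case, $H$ and $A_H$ are as in \ref{s:statement}.

Let $\fa_H$ be the span of $\log A_H$. After enlarging $C$, we have
\begin{equation}\label{e:H}
H\subset CA_HC,\qquad A_H\subset CHC,\qquad A_H=\log^{-1}(\fa_H).
\end{equation}
The inclusions come from the Cartan decomposition of $H$. The equality holds in
the Lie case because $A_H$ is connected. It holds in the algebraic case because
$A_H$ is cut out of $A$ by equations $\chi(a)=1$, which amount to
$\langle\chi,\log a\rangle=0$. We use nothing about the closed subgroup $H$
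beyond \eqref{e:H}. We write $W\fa_H$ for the union of the subspaces $w\fa_H$.

\begin{remark*}
In the Lie case, $H=SZ$, where $S$ is connected semisimple and $Z$ is a connected
central group of semisimple elements. By $A_H$ we mean the product of a Cartan
subspace of $S$ and the group of hyperbolic parts of the elements of $Z$. The
elliptic parts lie in a compact torus centralizing $H$, so the Cartan
decomposition of $S$ gives the inclusions in \eqref{e:H}. When $H$ is open in an
algebraic group, or stable under a Cartan involution, $A_H$ is a maximal
connected abelian group of hyperbolic elements of $H$, as usual. Taking
hyperbolic parts matters only for groups such as
$\{\operatorname{diag}(e^{(1+i)t},e^{-(1+i)t})\mid t\in\R\}\subset\SL(2,\mathbb C)$.
\end{remark*}

\subsection{Representations and the Cartan projection}

\begin{itemize}
\item[(F4)] There are $k$-representations $(\rho_i,V_i)$ of $\bG$,
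$1\le i\le r$, whose highest weights $\omega_i\in X^*$ form a basis of
$X^*\otimes\R$ (\cite{Ti1}~7.2).
\end{itemize}
Here ``highest'' only needs to mean that $\omega_i$ is a weight of $\bA$ in $V_i$
and that $|\chi(a)|\le|\omega_i(a)|$ for every weight $\chi$ of $V_i$ and every
$a\in A^+$.

Give $V_i$ the norm of a basis of weight vectors, and give $\fa$ the norm
$\|x\|=\max_i|\langle\omega_i,x\rangle|$. We \emph{define} $\mu\colon G\to\fa$ by
\[
\langle\omega_i,\mu(g)\rangle=\log\|\rho_i(g)\|\qquad(1\le i\le r).
\]
Thus $\mu(1)=0$. Up to a bounded error, $\mu$ is the usual Cartan projection
(compare \cite{Be}~2.4):

\begin{lemma}\label{l:mu}
For every compact set $L\subset G$, the difference $\mu(g)-\log a$ is bounded
uniformly over $a\in A^+$ and $g\in LaL$.
\end{lemma}

\begin{proof}
We have $\|\rho_i(a)\|=|\omega_i(a)|$, so $\mu(a)=\log a$. If $D$ bounds
$\|\rho_i\|$ on $L\cup L^{-1}$, then $\|\rho_i(g)\|/\|\rho_i(a)\|$ lies between
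$D^{-2}$ and $D^2$.
\end{proof}

\section{Conjugates and their inverses}\label{s:conj}

This section contains the obstruction. Recall that a subgroup of $G$ whose
Zariski closure is connected is irreducible for the Zariski topology: any finite
intersection of nonempty Zariski-open subsets of it is Zariski-dense in it.

\subsection{Conjugates of a generic element}

\begin{lemma}\label{l:generic}
Let $\Gamma$ be a subgroup of $G$ with connected Zariski closure, and let $(g_n)$
be a sequence in $\Gamma$. After passing to a subsequence, there is a
Zariski-dense subset $U$ of $\Gamma$ such that
$\mu(g_nfg_n^{-1})-\mu(g_nf^{-1}g_n^{-1})$ converges for every $f\in U$.
\end{lemma}

\begin{proof}
Let $M_i\subset\End(V_i)$ be the linear span of $\rho_i(\Gamma)$, and let
$T_{i,n}\in\End(M_i)$ be conjugation by $\rho_i(g_n)$. Fix a basis of $M_i$ and
divide $T_{i,n}$ by one of its matrix entries of largest absolute value. Along a
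subsequence, for every $i$, the resulting operators converge to some $T_i\neq0$.

Since $\rho_i(\Gamma)$ spans $M_i$, the Zariski-open subset
$U_i=\{f\in\Gamma\mid T_i(\rho_i(f))\ne0\}$ of $\Gamma$ is nonempty. So
$U=\bigcap_i(U_i\cap U_i^{-1})$ is Zariski-dense in $\Gamma$. For $f\in U$ the
normalizing scalars cancel in the following ratio:
\[
\frac{\|\rho_i(g_nfg_n^{-1})\|}{\|\rho_i(g_nf^{-1}g_n^{-1})\|}
\;\longrightarrow\;
\frac{\|T_i(\rho_i(f))\|}{\|T_i(\rho_i(f^{-1}))\|}\in(0,\infty).
\]
Now take logarithms.
\end{proof}

\subsection{Groups that are not virtually abelian}

\begin{proposition}\label{p:obstruction}
A subgroup $\Gamma$ of $G$ which is not virtually abelian has an infinite subset
$E$ on which $\mu(g)-\mu(g^{-1})$ is bounded.
\end{proposition}

\begin{proof}
Passing to a subgroup of finite index, we may suppose that the Zariski closure of
$\Gamma$ is connected. The center $Z$ of $\Gamma$ has infinite index. Apply
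Lemma~\ref{l:generic} to a sequence $(g_n)$ whose terms are pairwise distinct
modulo $Z$. It is enough to find $f\in U$ for which the set
$E_f=\{g_nfg_n^{-1}\mid n\ge1\}$ is infinite.

Regard $G$ as a group of matrices. By Zariski density, $U$ and $\Gamma$ have the
same linear span. Choose a basis $f_1,\dots,f_m\in U$ of this span. If all the
$E_{f_j}$ were finite, the tuple $(g_nf_jg_n^{-1})_{1\le j\le m}$ would take the
same value at two indices $n\ne n'$. Then $g_{n'}^{-1}g_n$ would commute with
every $f_j$, and so would lie in $Z$. This contradicts the choice of $(g_n)$.
\end{proof}

\section{Properness criterion}\label{s:proper}

We prove here the case of the Benoist--Kobayashi criterion that we need.

\begin{proposition}\label{p:proper}
A subgroup $\Gamma$ of $G$ is discrete and acts properly on $G/H$ if and only if,
for every $R>0$, only finitely many $g\in\Gamma$ satisfy
$\dist(\mu(g),W\fa_H)\le R$.
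\end{proposition}

\begin{proof}
The set $gLH$ meets $LH$ exactly when $g\in LHL^{-1}$. So the first property
means that $\Gamma\cap LHL$ is finite for every compact $L\subset G$. It remains
to compare the sets $LHL$ with the sets
$G_R=\{g\in G\mid\dist(\mu(g),W\fa_H)\le R\}$.

Let $g\in LHL$. By \eqref{e:H}, $g\in LCbCL$ for some $b\in A_H$. Choose $w\in W$
with $w(b)\in A^+$. Then $g\in L'w(b)L'$ for a compact set $L'$ depending only on
$L$. As $\log w(b)\in W\fa_H$, Lemma~\ref{l:mu} gives $g\in G_R$, with $R$
depending only on $L$.

Conversely, let $g\in G_R$, and write $g\in CaC$ with $a\in A^+$. By
Lemma~\ref{l:mu}, $\log a$ is at bounded distance from some $w\fa_H$. The group
$\log A_H$ spans $\fa_H$, so it contains a lattice of $\fa_H$. Hence $a=m\,w(b)$,
with $b\in A_H$ and with $m$ in a compact subset of $A$ depending only on $R$. As
$b\in CHC$, we get $g\in LHL$ for a compact set $L$ depending only on $R$.
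\end{proof}

\section{Construction of free groups}\label{s:free}

We estimate long products of matrices, apply the estimate to reduced words, and
arrange Zariski density. The theorem is proved at the end of the section.

\subsection{Norm of a product}

Let $(P_s)$ be a finite family of nonzero endomorphisms of a $k$-vector space
$V$. Call an ordered pair $(s,t)$ \emph{transverse} if $P_s$ is injective on
$\im P_t$.

\begin{lemma}\label{l:product}
There are $c\in(0,1)$ and open neighborhoods $N_s$ of $P_s$ such that
\[
c^{\,l}\le\|X_{s_l}\cdots X_{s_1}\|\le c^{-l}
\]
whenever $X_s\in N_s$ for all $s$, $l\ge1$, and all the pairs $(s_{j+1},s_j)$ are
transverse.
\end{lemma}

\begin{proof}
Take $c$ so small that $c<\|P_s\|<c^{-1}$ for all $s$, and that
$\|P_sP_tv\|\ge2c\|P_tv\|$ for all transverse pairs $(s,t)$ and all $v\in V$.
Take the $N_s$ so small that, for all $s$ and $t$,
\[
c<\|X_s\|<c^{-1}
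\quad\text{and}\quad
\|X_sX_t-P_sP_t\|+2c\|X_t-P_t\|\le c^2 .
\]
The upper bound is then clear. For a transverse pair $(s,t)$, the triangle
inequality gives
\begin{equation}\label{e:convex}
\|X_sX_tv\|\ge2c\|X_tv\|-c^2\|v\|\qquad(v\in V).
\end{equation}

Choose $v_0\ne0$ with $\|X_{s_1}v_0\|\ge c\|v_0\|$. Put $v_j=X_{s_j}v_{j-1}$ and
$u_j=c^{-j}\|v_j\|$. Inequality \eqref{e:convex} for $v=v_{j-1}$ reads
\[
u_{j+1}-u_j\ge u_j-u_{j-1}.
\]
Since $u_1\ge u_0$, the sequence $(u_j)$ is nondecreasing. Thus
$\|v_l\|\ge c^{\,l}\|v_0\|$.
\end{proof}

\subsection{Cartan projection of a reduced word}

\begin{proposition}\label{p:words}
Let $a\in B^+$ and $d\ge2$. There is $R>0$ such that, for every large integer
$n$, there are nonempty open sets $O_1,\dots,O_d\subset G$ with the following
property. If $\gamma_j\in O_j$ for all $j$, and $g$ is given by a reduced word of
length $l\ge1$ in the $\gamma_j^{\pm1}$, then
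\[
\|\mu(g)-nl\log a\|\le Rl.
\]
\end{proposition}

\begin{proof}
The matrix $\omega_i(a)^{-1}\rho_i(a)$ is diagonal. Its diagonal entries lie in
$k^o$ and have absolute value at most $1$, and one of them equals $1$. Its powers
therefore converge to a nonzero projection $P_i$. Let
\[
U=\{h\in G\mid P_i\rho_i(h)\text{ is injective on }\im P_i\text{ for all }i\}.
\]
This set contains $1$. It is Zariski-open, being defined by the nonvanishing of
determinants.

We index letters by $s\in\{\pm1,\dots,\pm d\}$. Choose $h_1,\dots,h_d\in G$ so
that, with $h_{-j}=h_j\sigma$,
\begin{equation}\label{e:position}
h_s^{-1}h_t\in U\qquad\text{whenever }s\ne-t.
\end{equation}
For $s=t$ this is automatic. If the $h_j$ are chosen one after the other, the
remaining cases impose finitely many nonempty Zariski-open conditions on each of
them, and these can be met by (F1).

Put $a_s=h_sah_s^{-1}$. Since $a\in B^+$, we have $\sigma a\sigma^{-1}=a^{-1}$,
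so that $a_{-s}=a_s^{-1}$. Moreover
\[
\omega_i(a)^{-n}\rho_i(a_s^n)\;\longrightarrow\;
P_{i,s}:=\rho_i(h_s)P_i\rho_i(h_s)^{-1}.
\]
By \eqref{e:position}, $P_{i,s}$ is injective on $\im P_{i,t}=\rho_i(h_t)\im P_i$
whenever $s\ne-t$. For each $i$, Lemma~\ref{l:product} applied to the family
$(P_{i,s})_s$ provides a constant $c_i$ and neighborhoods $N_{i,s}$. Define
\[
O_j=\{\gamma\in G\mid \omega_i(a)^{-n}\rho_i(\gamma)\in N_{i,j}\text{ and }
\omega_i(a)^{-n}\rho_i(\gamma^{-1})\in N_{i,-j}\text{ for all }i\}.
\]
This set is open, and it contains $a_j^n$ when $n$ is large. Consecutive letters
of a reduced word form transverse pairs, so the lemma gives
\[
c_i^{\,l}\le|\omega_i(a)|^{-nl}\,\|\rho_i(g)\|\le c_i^{-l}.
\]
Taking logarithms, we obtain the result with $R=\max_i\log(1/c_i)$.
\end{proof}

\subsection{Zariski density}

As in \cite{Be}~7.2, we enlarge the Zariski closure one generator at a time.

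\begin{lemma}\label{l:dense}
Let $O_1,\dots,O_d$ be nonempty open subsets of $G$, with $d\ge\dim\bG$. Then
there are $\gamma_j\in O_j$ that generate a Zariski-dense subgroup.
\end{lemma}

\begin{proof}
Let $\mathbf L$ be a proper Zariski-closed subgroup of $\bG$ and let $m\ge1$.
Over an algebraic closure of $k$, the image of $g\mapsto g^m$ contains every
torus. By (F2), the Zariski-closed set $\{g\in\bG\mid g^m\in\mathbf L\}$ is
therefore proper. By (F1) and Baire's theorem, every nonempty open subset of $G$
contains an element with no positive power in $\mathbf L$.

Choose the $\gamma_j$ successively. Let $\mathbf L_j$ be the Zariski closure of
$\langle\gamma_1,\dots,\gamma_j\rangle$, with $\mathbf L_0=\{1\}$. As long as
$\mathbf L_{j-1}\ne\bG$, take $\gamma_j\in O_j$ with no positive power in
$\mathbf L_{j-1}$. Then $\mathbf L_{j-1}$ has infinite index in $\mathbf L_j$, so
$\dim\mathbf L_j>\dim\mathbf L_{j-1}$. Hence $\mathbf L_d=\bG$.
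\end{proof}

\subsection{Proof of the theorem}

\begin{theorem}\label{t:main}
Let $k$ be a local field of any characteristic, and let $G$, $H$, $A_H$ and $B^+$
be as in Section~\ref{s:prelim}, in the algebraic case or in the Lie case. Then
conditions (i), (ii) and (iii) of \ref{s:statement} are equivalent.
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is obvious.

(i)$\Rightarrow$(ii). Suppose that $B^+\subset wA_H$. Given $g\in G$, write
$g\in CaC$ with $a\in A^+$. Then $g^{-1}\in C^{-1}\sigma^{-1}\iota(a)\sigma C^{-1}$.
By Lemma~\ref{l:mu}, $\mu(g)+\mu(g^{-1})$ is at uniformly bounded distance from
\[
\log(a\,\iota(a))\in\log B^+\subset w\fa_H.
\]
Let $\Gamma$ be a discrete subgroup which is not virtually abelian, and let
$E\subset\Gamma$ be the infinite set of Proposition~\ref{p:obstruction}. For
$g\in E$, the vector $2\mu(g)$ is at bounded distance from $\mu(g)+\mu(g^{-1})$.
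So $\mu(E)$ stays at bounded distance from the subspace $w\fa_H$. By
Proposition~\ref{p:proper}, $\Gamma$ does not act properly on $G/H$.

(ii)$\Rightarrow$(iii). We first find $a\in B^+$ with $\log a\notin W\fa_H$.
Write $W=\{w_1,\dots,w_q\}$. By (ii) and \eqref{e:H}, there are $b_j\in B^+$ with
$\log b_j\notin w_j\fa_H$. The polynomial $m\mapsto\sum_j m^j\log b_j$ is nonzero
modulo each subspace $w\fa_H$. So $a=\prod_j b_j^{m^j}$ is suitable for a large
integer $m$.

Put $\delta=\dist(\log a,W\fa_H)>0$. Apply Proposition~\ref{p:words} with
$d=\max(2,\dim\bG)$ and with $n$ so large that $n\delta\ge R+1$. By
Lemma~\ref{l:dense}, we can choose $\gamma_j\in O_j$ generating a Zariski-dense
subgroup $\Gamma$. The set $W\fa_H$ is invariant under dilations, so every
reduced word $g$ of length $l\ge1$ satisfies
\[
\dist(\mu(g),W\fa_H)\ge nl\delta-Rl\ge l.
\]
In particular $g\ne1$, so $\Gamma$ is free on $\gamma_1,\dots,\gamma_d$. There
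are finitely many words of each length, so Proposition~\ref{p:proper} shows that
$\Gamma$ is discrete and acts properly on $G/H$.
\end{proof}

\begin{remark*}
One can also take $\Gamma$ of rank two, because Lemma~\ref{l:dense} holds for
$d=2$ by an argument that goes back to Tits \cite{Ti2}. Fix a maximal torus
$\mathbf T$. For each nontrivial character $\chi$ of $\mathbf T$, the union of the
conjugates of $\ker\chi$ is an image of $\bG/\mathbf T\times\ker\chi$, so it is
not Zariski-dense. By (F1), (F2) and Baire's theorem, some $\gamma_1\in O_1$
therefore generates a Zariski-dense subgroup of a maximal torus. Only finitely
many connected Zariski-closed subgroups contain this torus (\cite{Bo}~13.20).
Take $\gamma_2\in O_2$ with no positive power in any of them other than $\bG$.
\end{remark*}

\end{document}
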